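\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\kK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Well-behaved derivations and the existence of dynamics on enlarged operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

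\begin{abstract}
We solve the extension problem for unbounded derivations when the algebra is allowed to grow.
A densely defined $*$-derivation of an arbitrary $C^*$-algebra extends to the generator of a
one-parameter automorphism group of a larger $C^*$-algebra if and only if it is well-behaved.
This follows from a noncommutative superposition principle, which dilates completely positive
solutions of the Liouville equation to solutions consisting of representations. The corresponding
extension statements for semigroups of endomorphisms and of completely positive maps are shown to be
false. We also prove that every trace-preserving derivation of a tracial von Neumann algebra
integrates to a trace-preserving flow on a larger one.
\end{abstract}

\tableofcontents

\parskip=5pt
\parindent=0pt

\section*{Introduction}

In this paper we determine which unbounded derivations of an operator algebra are restrictions of
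generators of flows, where the flow may act on a larger algebra.

A closed $*$-derivation $\delta$ of a $C^*$-algebra $A$ generates a flow on $A$ precisely when two
conditions hold, \cite{BR,Sakai}. The first is that $\delta$ be \emph{well-behaved}, or conservative:
$$
\|a-h\delta(a)\|\geq\|a\|,\qquad a=a^*\in\Dom\delta,\quad h\in\R.
$$
The second is that $1\pm\delta$ be surjective. The first condition is often easy to verify and the
second rarely is. The extension problem, or existence problem for dynamics, asks whether a derivation
satisfying only the first condition extends to a generator, \cite{J1,J2}.

Inside $A$ there need be no such extension, as $d/dx$ on $C_c^1(0,\infty)\subset C_0(0,\infty)$
shows. The same difficulty arises for symmetric operators on Hilbert space, where Naimark's theorem
removes it: every symmetric operator has a self-adjoint extension in a larger space. For derivations
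one must also extend the product, and the extension results known to us need special hypotheses.
Jorgensen \cite{J1} constructed generator extensions on UHF algebras under a weak commutativity
condition, and extensions of quasi-free derivations of the CAR algebra which generate semigroups of
endomorphisms. For $A=C[0,1]$, deLaubenfels \cite{deL} obtained extensions generating automorphism
groups on a larger space. In \cite{J2} the problem is studied for algebras with injective bidual,
with a semigroup of completely positive maps on the bidual in place of a group of automorphisms.

Our main result needs no hypothesis on the algebra. It is Theorem \ref{thm:main}, which reads

\emph{For a densely defined $*$-derivation $\delta$ of a $C^*$-algebra $A$ the following are
equivalent:\\
1) $\delta$ is well-behaved;\\
2) $\delta$ extends to the generator of a flow on a $C^*$-algebra $B\supset A$;\\
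3) $\delta$ is implemented by a self-adjoint operator in a faithful representation of $A$.}

To prove this we must solve the equation $\frac{d}{dt}\pi_t=\pi_t\circ\delta$ with
\emph{representations} $\pi_t$. Convexity arguments only produce completely positive solutions, and
the gap is closed by Theorem \ref{thm:super}:

\emph{If $\delta$ is well-behaved, then every family $(\Phi_t)_{t\in\R}$ of unital completely
positive maps with $\frac{d}{dt}\Phi_t=\Phi_t\circ\delta$ is a compression of a family of
representations, on one Hilbert space, satisfying the same equation.}

This is a noncommutative form of Ambrosio's superposition principle, by which a measure-valued
solution of the continuity equation on $\R^d$ is an average of integral curves,
\cite[Theorem 8.2.1]{AGS}. The proof rests on the fact that Schur complements preserve differential
inequalities, which is established in Section 1. In Section 2 we deduce by duality that a dilation of
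$\Phi_s$ at one time $s$ propagates to all times. We then dilate repeatedly, in the way that
Dritschel and McCullough \cite{DM} construct maximal dilations.

Section 3 shows that neither the two-sided inequality nor the Leibniz rule can be dropped, even at
the price of a weaker conclusion. There is a dissipative derivation which extends to no generator of
a semigroup of endomorphisms, on any larger $C^*$-algebra. There is also a completely dissipative
operator which extends to no generator of a completely positive semigroup, on any larger
$C^*$-algebra. So the general existence question of \cite{J2} has a negative answer for point-norm
continuous semigroups.

In Section 4 we turn to tracial von Neumann algebras. Voiculescu \cite{V} observed that the velocity
of a generating tuple under a trace-preserving flow is orthogonal to all cyclic gradients. He asked
which vector fields with this property can be exponentiated, and showed that polynomial fields and
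suitable power series can be. Dabrowski \cite{Dab} later dilated Markov semigroups associated to
coercive Dirichlet forms whose antisymmetric part is a derivation. Coercivity excludes the purely
antisymmetric form of an unbounded derivation. Theorem \ref{thm:tracial} shows that no regularity is
needed once the algebra may be enlarged:

\emph{Let $(M,\tau)$ be a tracial von Neumann algebra and $\delta$ a $*$-derivation from a weakly
dense unital $*$-subalgebra into $L^2(M)$. Then $\delta$ integrates to a trace-preserving flow on a
tracial von Neumann algebra containing $(M,\tau)$ if and only if $\tau\circ\delta=0$.}

The classical counterpart is Smirnov's decomposition of divergence-free vector measures into curves,
\cite{Sm}. Our proof is independent of Section 2, whose dilations need not carry a trace. We do not
address the question of when the flow can be found on $M$ itself.

\section{Dissipative derivations and Schur complements}

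We first recall the description of dissipativity as a minimum principle, and use it to reduce to
closed derivations of unital algebras. We then compute the derivative of a Schur complement. Inner
products are linear in the second variable.

\subsection{The minimum principle}

\begin{defn}
A \emph{$*$-derivation} of a $C^*$-algebra $A$ is a linear map $\delta:D\to A$, defined on a dense
$*$-subalgebra $D$, such that $\delta(ab)=\delta(a)b+a\delta(b)$ and $\delta(a^*)=\delta(a)^*$.
It is \emph{dissipative} if $\|a-h\delta(a)\|\geq\|a\|$ for all self-adjoint $a\in D$ and $h>0$, and
\emph{well-behaved} if both $\delta$ and $-\delta$ are dissipative. A \emph{flow} on a $C^*$-algebra
is a point-norm continuous one-parameter group of $*$-automorphisms.
\end{defn}

The following facts are standard, cf. \cite{BR,Sakai}. We write $A^+$ for $A$ with a new unit
adjoined.

\begin{lemma}
\label{lem:min}
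Let $\delta:D\to A$ be a $*$-derivation.\\
1) If $\delta$ is dissipative, then it is closable and its closure is a dissipative $*$-derivation.\\
2) If $A$ is unital and $1\in D$, then dissipativity is equivalent to each of the conditions:\\
\hspace*{1em}a) $\varphi(\delta(a))\geq0$ for all positive $a\in D$ and all states $\varphi$ with
$\varphi(a)=0$;\\
\hspace*{1em}b) for each positive noninvertible $a\in D$ some state $\varphi$ has $\varphi(a)=0$ and
$\varphi(\delta(a))\geq0$.\\
3) If $\delta$ is dissipative, then so is its extension to $D+\C1\subset A^+$ given by $\delta(1)=0$.
\end{lemma}

\begin{proof}
Let $\delta$ be dissipative. For self-adjoint $x,b\in D$ and $h>0$ we have
\begin{equation}
\label{eq:basic}
\|x+hb\|\leq\|x+h(b-\delta(x))-h^2\delta(b)\|.
\end{equation}
If $x_n=x_n^*\to0$ and $\delta(x_n)\to y$, then letting $n\to\infty$ and afterwards $h\to0$ gives
$\|b\|\leq\|b-y\|$. Letting $b\to y$ we find $y=0$, and 1) follows. If $\varphi$ is a hermitian
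functional with $\|\varphi\|\leq1$ and $\varphi(x)=\|x\|$, then \eqref{eq:basic} gives
$\varphi(b)\leq\|b-\delta(x)\|$. Letting $b\to\delta(x)$ we obtain
\begin{equation}
\label{eq:max}
\varphi(\delta(x))\leq0.
\end{equation}
For 2), taking $x=\|a\|-a$ in \eqref{eq:max} gives a), and clearly a) implies b). Assume b) and let
$x\in D$ be self-adjoint. After a change of sign, $\|x\|-x$ is positive and noninvertible. The state
given by b) yields $\|x-h\delta(x)\|\geq\varphi(x-h\delta(x))\geq\|x\|$.

For 3) we check b) for $a=\lambda+x$, with $x\in D$ and $\lambda\geq0$. If $\lambda=0$ we use the
character of $A^+$ vanishing on $A$. If $\lambda>0$, let $\varphi$ be any state with $\varphi(a)=0$,
so that $\varphi(xy)=\varphi(yx)=-\lambda\varphi(y)$ for all $y$. For large $N$ the polynomial
$$
P(t)=-\frac{t}{\lambda}\Big(\frac{\|x\|-t}{\|x\|+\lambda}\Big)^N
$$
satisfies $|P|\leq1$ on $[-\lambda,\|x\|]$. Also $P(0)=0$, $P(-\lambda)=1$ and $P'(-\lambda)<0$.
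Hence \eqref{eq:max} applies to $P(x)\in D$ and gives $P'(-\lambda)\varphi(\delta(x))\leq0$, so that
$\varphi(\delta(a))\geq0$.
\end{proof}

{\bf Until the end of Section \ref{subsec:super}, $A$ is unital and $\delta:D\to A$ is a closed
dissipative $*$-derivation with $1\in D$.}

The algebra $D$ then contains the inverses of its positive invertible elements. This follows from the
Neumann series and the estimate $\|\delta(x^n)\|\leq n\|x\|^{n-1}\|\delta(x)\|$.

\subsection{Differentiating Schur complements}

\begin{lemma}
\label{lem:schur}
Let $E$ be a unital $C^*$-algebra and $\partial:\E\to E$ a $*$-derivation, where $\E$ contains $1$
and the inverses of its positive invertible elements. Let $p\in\E$ be a projection with
$\partial p=0$, and put $q=1-p$. Suppose that $f=f^*\in\E$ and $qfq\geq\e q$ for some $\e>0$. Let $r$
be the inverse of $qfq$ in $qEq$, and set
$$
b=p-rfp,\qquad g=pfp-pfrfp.
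$$
Then $b\in\E$ and $g\in p\E p$, and:\\
1) $pb=p$, $bp=b$ and $g=b^*fb$;\\
2) $f-g=(1-b)^*qfq(1-b)\geq\e(1-b)^*(1-b)$;\\
3) $\partial g=b^*(\partial f)b$.
\end{lemma}

\begin{proof}
We have $r=(qfq+p)^{-1}-p\in\E$. Since $qfb=0$ and $pfb=g$, we have $fb=g=b^*f$, and 1) follows.
Hence $(1-b)^*f(1-b)=f-g$, which gives 2) because $1-b=q(1-b)$. Finally $pb=p$ implies
$p\,\partial b=0$, so $b^*f\,\partial b=gp\,\partial b=0$. Applying the Leibniz rule to $g=b^*fb$
now gives 3).
\end{proof}

As a first application we pass to matrices. For well-behaved derivations the next result is due to
Jorgensen, \cite{J2}.

\begin{prop}
\label{prop:matrix}
The entrywise derivation $\delta_n:M_n(D)\to M_n(A)$ is closed and dissipative.
\end{prop}

\begin{proof}
Closedness is clear. We check condition b) of Lemma \ref{lem:min} by induction on $n$. Let
$f\in M_n(D)$ be positive and noninvertible, and let $p=e_{11}$. If $qfq$ is not invertible in
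$qM_n(A)q\cong M_{n-1}(A)$, the inductive hypothesis provides the required state. Otherwise
Lemma \ref{lem:schur} applies, and $g=b^*fb$ is a positive element of $pM_n(D)p\cong D$. From
$1=bp+(1-b)$ we get $1\leq2\|b\|^2p+2(1-b)^*(1-b)$. So by 2) of that lemma, invertibility of $g$ in
$A$ would imply that of $f$. Hence there is a state $\varphi$ of $A$ with $\varphi(g)=0$, and
$\varphi(\delta(g))\geq0$. As $b^*b\geq p$, the formula $x\mapsto\varphi(b^*xb)/\varphi(b^*b)$ defines
a state, which has the required properties by 1) and 3).
\end{proof}

The second application will be to functions of time. For $T>0$ let $E_T=C([0,T],A)$. Let $\E_T$
consist of those $f\in C^1([0,T],A)$ which take values in $D$ and for which $t\mapsto\delta(f(t))$ is
continuous. The $*$-derivation
$$
\partial:\E_T\to E_T,\qquad(\partial f)(t)=f'(t)+\delta(f(t)),
$$
satisfies the hypotheses of Lemma \ref{lem:schur}, and obeys a comparison principle.

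\begin{lemma}
\label{lem:compare}
If $k=k^*\in\E_T$ satisfies $\partial k\leq0$ and $k(T)\geq0$, then $k\geq0$.
\end{lemma}

\begin{proof}
For $\e>0$ put $k_\e(t)=k(t)+\e(T+1-t)$, so that $\partial k_\e\leq-\e$ and $k_\e(T)\geq\e$. Suppose
that $k_\e(t)$ fails to be positive and invertible for some $t$, and let $t_0<T$ be the largest such
time. Then $k_\e(t_0)$ is positive and is annihilated by a state $\varphi$. Since
$\varphi(k_\e(t))\geq0$ for $t>t_0$, we have $\varphi(k_\e'(t_0))\geq0$. Lemma \ref{lem:min} gives
$\varphi(\delta(k_\e(t_0)))\geq0$. This contradicts $\partial k_\e\leq-\e$. So $k_\e\geq0$, and we let
$\e\to0$.
\end{proof}

\section{The Liouville equation and generator extensions}

In this section we construct solutions of the Liouville equation with a prescribed corner. Repeating
the construction makes them multiplicative, and translation in time then supplies the flow.

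\subsection{Lifting solutions}

\begin{defn}
A \emph{solution} on an interval $I\subset\R$ and a Hilbert space $\cH$ is a family $(\Phi_t)_{t\in I}$
of completely positive maps $A\to\bB(\cH)$ such that $t\mapsto\Phi_t(a)$ is norm continuous for all
$a\in A$, and
\begin{equation}
\label{eq:liouville}
\Phi_t(a)-\Phi_s(a)=\int_s^t\Phi_u(\delta(a))\,du,\qquad a\in D,\quad s,t\in I.
\end{equation}
It is \emph{scalar} if $\cH=\C$, and \emph{unital} if $\Phi_t(1)=1$.
\end{defn}

Since $\delta(1)=0$, the operator $\Phi_t(1)$ does not depend on $t$. Consequently
\begin{equation}
\label{eq:lip}
\|\Phi_t(a)-\Phi_s(a)\|\leq|t-s|\,\|\Phi_s(1)\|\,\|\delta(a)\|,\qquad a\in D.
\end{equation}
For a solution on $[0,T]$ and $f\in\E_T$, the product rule gives
\begin{equation}
\label{eq:product}
\tfrac{d}{dt}\Phi_t(f(t))=\Phi_t((\partial f)(t)).
\end{equation}

\begin{prop}
\label{prop:scalar}
Let $p\in D$ be a projection with $\delta(p)=0$ and $(\varphi_t)$ a scalar solution on $[0,T]$. Let
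$\psi$ be a positive functional on $A$ which agrees with $\varphi_0$ on $pAp$. Then there is a scalar
solution $(\psi_t)$ on $[0,T]$ such that $\psi_0=\psi$ and $\psi_t$ agrees with $\varphi_t$ on $pAp$
for all $t$.
\end{prop}

\begin{proof}
Consider pairs of self-adjoint elements $x\in pE_Tp$ and $f\in\E_T$ with $f(T)=0$. We claim that
\begin{equation}
\label{eq:claim}
\partial f\leq x\quad\Longrightarrow\quad\psi(f(0))+\int_0^T\varphi_t(x(t))\,dt\geq0.
\end{equation}
Suppose that $\partial f\leq x$, and put $q=1-p$. Then $\partial(qfq)\leq qxq=0$, so $qfq\geq0$ by
Lemma \ref{lem:compare}. For $\e>0$ we may therefore apply Lemma \ref{lem:schur} to $f+\e q$. The
Schur complement $g\in p\E_Tp$ satisfies
$$
g(T)=0,\qquad g\leq f+\e q,\qquad\partial g=b^*(\partial f)b\leq b^*xb=x,
$$
the last equality because $pb=p$. Using \eqref{eq:product} we find
$$
\psi(f(0))+\e\psi(q)\geq\psi(g(0))=\varphi_0(g(0))
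=-\int_0^T\varphi_t((\partial g)(t))\,dt\geq-\int_0^T\varphi_t(x(t))\,dt.
$$
Letting $\e\to0$ proves the claim.

By \eqref{eq:claim}, applied to $\pm(x,f)$, the formula
$$
\Lambda(x-\partial f)=\psi(f(0))+\int_0^T\varphi_t(x(t))\,dt
$$
gives a well-defined positive linear functional on a real subspace of the self-adjoint part of $E_T$.
For real $u\in C[0,T]$, the choice $x=0$ and $f(t)=(\int_t^Tu)1$ shows that this subspace contains
$u\otimes1$, with $\Lambda(u\otimes1)=\psi(1)\int_0^Tu$. In particular it contains the unit, so by
Krein's extension theorem $\Lambda$ extends to a positive functional on $E_T$.

For $a\geq0$ the measure $u\mapsto\Lambda(u\otimes a)$ lies between $0$ and $\psi(1)\|a\|\,dt$. Hence
there is a bounded positive linear map $\lambda:A\to L^\infty[0,T]$ with
$\Lambda(u\otimes a)=\int_0^Tu\,\lambda(a)\,dt$. Taking $f=u\otimes a$, with $a\in D$,
$u\in C^1[0,T]$ and $u(T)=0$, gives
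$$
-\int_0^T\big(u'\lambda(a)+u\,\lambda(\delta(a))\big)\,dt=u(0)\psi(a).
$$
As $u'$ is an arbitrary continuous function, integration by parts yields
$$
\lambda(a)(t)=\psi(a)+\int_0^t\lambda(\delta(a))(s)\,ds\quad\text{for almost all }t.
$$
So $\lambda(D)$, and by density $\lambda(A)$, lies in the closed subspace $C[0,T]$ of
$L^\infty[0,T]$. Thus $\psi_t(a)=\lambda(a)(t)$ defines a scalar solution with $\psi_0=\psi$. Taking
$f=0$ and $x=u\otimes a$ with $a\in pAp$ shows that $\psi_t(a)=\varphi_t(a)$.
\end{proof}

Given Hilbert spaces $\cH\subset\cK$, we say that $\Psi:A\to\bB(\cK)$ \emph{dilates}
$\Phi:A\to\bB(\cH)$ if $P_\cH\Psi(a)|_\cH=\Phi(a)$ for all $a$. We allow $\cH=0$.

\begin{prop}
\label{prop:lift}
Suppose that $\delta$ is well-behaved. Let $(\Phi_t)_{t\in\R}$ be a unital solution on $\cH$, let
$s\in\R$, and let $\Psi:A\to\bB(\cK)$ be a unital completely positive map dilating $\Phi_s$. Then
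there is a unital solution $(\Psi_t)_{t\in\R}$ on $\cK$ such that $\Psi_s=\Psi$ and $\Psi_t$ dilates
$\Phi_t$ for all $t$.
\end{prop}

\begin{proof}
We may take $s=0$. It suffices to construct $\Psi_t$ for $t\geq0$, since negative times are obtained
by applying the same construction to $-\delta$ and $(\Phi_{-t})$.

Let $T>0$ and let $F=F_1\oplus F_2$, where $F_1\subset\cH$ and $F_2\subset\cK\ominus\cH$ are finite
dimensional. Choose an orthonormal basis $\xi_1,\dots,\xi_n$ of $F$ whose first $m$ vectors span
$F_1$. The formula
$$
\theta((a_{ij}))=\sum_{i,j}\la\xi_i,\Theta(a_{ij})\xi_j\ra
$$
gives a bijection between completely positive maps $\Theta:A\to\bB(F)$ and positive functionals
$\theta$ on $M_n(A)$, \cite[Theorem 6.1]{Paulsen}. Under it, solutions for $\delta$ correspond to
scalar solutions for $\delta_n$. Let $\psi$ correspond to $P_F\Psi P_F$, let $\varphi_t$ correspond to
$P_{F_1}\Phi_tP_{F_1}$, and let $p=e_{11}+\dots+e_{mm}$. By Proposition \ref{prop:matrix} we may apply
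Proposition \ref{prop:scalar} to $\delta_n$. We obtain a solution $(\Psi^{F,T}_t)_{0\leq t\leq T}$ on
$F$ with
\begin{equation}
\label{eq:finite}
\Psi_0^{F,T}=P_F\Psi P_F,\qquad P_{F_1}\Psi_t^{F,T}P_{F_1}=P_{F_1}\Phi_tP_{F_1}.
\end{equation}
We regard these as completely positive contractions into $\bB(\cK)$, and keep them constant for
$t\geq T$.

Order the pairs $(F,T)$ by size. By Tychonoff's theorem there is a subnet along which
$\Psi_t^{F,T}(a)$ converges in the weak operator topology for all $t\geq0$ and $a\in A$. The limits
$\Psi_t$ are completely positive. By \eqref{eq:lip} and the density of $D$, the functions
$t\mapsto\Psi_t^{F,T}(a)$ are uniformly equicontinuous in norm for each $a\in A$. Hence
$t\mapsto\Psi_t(a)$ is norm continuous, and matrix coefficients converge locally uniformly in $t$.
So \eqref{eq:liouville} passes to the limit. By \eqref{eq:finite}, $\Psi_0=\Psi$ and $\Psi_t$ dilates
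$\Phi_t$. Finally $\Psi_t(1)=\Psi_0(1)=1$.
\end{proof}

\subsection{The superposition principle}
\label{subsec:super}

\begin{thm}
\label{thm:super}
Suppose that $\delta$ is well-behaved.\\
1) Every unital completely positive map $A\to\bB(\cH)$ is the value at $t=0$ of a solution on $\R$.\\
2) For every unital solution $(\Phi_t)_{t\in\R}$ on $\cH$ there is a solution $(\pi_t)_{t\in\R}$ on a
Hilbert space $\cK\supset\cH$ such that each $\pi_t$ is a unital $*$-representation dilating $\Phi_t$.
\end{thm}

\begin{proof}
Statement 1) is Proposition \ref{prop:lift} for the solution on the zero Hilbert space.

For 2), choose a sequence $(s_k)_{k\geq1}$ in which each rational number occurs infinitely often. Put
$\cH_0=\cH$ and $\Phi^0=\Phi$. Given a unital solution $\Phi^{k-1}$ on $\cH_{k-1}$, Stinespring's
theorem dilates $\Phi^{k-1}_{s_k}$ to a unital $*$-representation on some $\cH_k\supset\cH_{k-1}$. By
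Proposition \ref{prop:lift} this representation equals $\Phi^k_{s_k}$ for a unital solution $\Phi^k$
on $\cH_k$ which dilates $\Phi^{k-1}$ at all times.

Let $\cK$ be the completion of $\bigcup_k\cH_k$ and $P_k$ the projection onto $\cH_k$. There are
unique unital completely positive maps $\pi_t:A\to\bB(\cK)$ dilating every $\Phi^k_t$. They satisfy
\eqref{eq:lip} and \eqref{eq:liouville} because all these compressions do, and so form a solution.
The operators $P_k\pi_t(a)P_k$ are uniformly bounded and converge strongly to $\pi_t(a)$. For rational
$t$ the map $a\mapsto P_k\pi_t(a)P_k$ is multiplicative for infinitely many $k$, so $\pi_t$ is
multiplicative. By continuity this holds for all $t$.
\end{proof}

A derivation and its closure have the same solutions, so the theorem holds without the assumption
that $\delta$ is closed.

\subsection{The extension theorem}

A self-adjoint operator $H$ \emph{implements} $\delta$ in a representation $\pi$ if, for all $a\in D$,
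we have $\pi(a)\Dom H\subset\Dom H$ and $i[H,\pi(a)]=\pi(\delta(a))$ on $\Dom H$.

\begin{thm}
\label{thm:main}
For a $*$-derivation $\delta:D\to A$ of a $C^*$-algebra the following are equivalent:\\
1) $\delta$ is well-behaved;\\
2) there is a flow $\alpha$ on a $C^*$-algebra $B\supset A$ whose generator extends $\delta$;\\
3) $\delta$ is implemented by a self-adjoint operator in a faithful representation of $A$.

When these hold, $B$ can be chosen separable if $A$ is. If $A$ is unital and $1\in D$, we can also
arrange that $B$ has the same unit, that every unital scalar solution on $\R$ has the form
$(\omega\circ\alpha_t|_A)$ for a state $\omega$ of $B$, and that every state $\varphi$ of $A$ with
$\varphi\circ\delta=0$ extends to an $\alpha$-invariant state of $B$.
\end{thm}

\begin{proof}
$1)\Rightarrow2)$. By Lemma \ref{lem:min} we may assume that $A$ is unital, $1\in D$ and $\delta$ is
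closed. Dilate each unital scalar solution by Theorem \ref{thm:super}, and let $(\pi_t)$ be the direct
sum of these dilations, acting on $\cK$. By \eqref{eq:lip} it is again a solution. By 1) of
Theorem \ref{thm:super} every state of $A$ is a vector state of $\pi_0$, so $\pi_0$ is faithful.

Let $C$ be the $C^*$-algebra of bounded, uniformly norm continuous functions $\R\to\bB(\cK)$, with
the flow $(\alpha_sx)(t)=x(t+s)$. By \eqref{eq:lip}, the formula $\iota(a)(t)=\pi_t(a)$ defines an
injective unital $*$-homomorphism $\iota:A\to C$. Equation \eqref{eq:liouville} says that
$$
\alpha_s(\iota(a))-\iota(a)=\int_0^s\alpha_u(\iota(\delta(a)))\,du,\qquad a\in D.
$$
So, identifying $A$ with $\iota(A)$, the generator of $\alpha$ extends $\delta$. Let $B$ be the
$C^*$-algebra generated by the $\alpha_s(A)$. Rational $s$ suffice, so $B$ is separable if $A$ is.

A unital scalar solution has the form $\varphi_t=\la\xi,\pi_t(\cdot)\xi\ra$ for a unit vector
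$\xi\in\cK$, and the state $\omega(x)=\la\xi,x(0)\xi\ra$ satisfies $\omega\circ\alpha_t|_A=\varphi_t$.
If $\varphi\circ\delta=0$, we apply this to the constant solution $\varphi_t=\varphi$. Any weak$^*$
cluster point of $\frac1n\int_0^n\omega\circ\alpha_t\,dt$ is then an invariant extension of $\varphi$.

$2)\Rightarrow3)$. Represent $B$ faithfully on $\cH$. On $L^2(\R,\cH)$ define
$(\pi(x)\xi)(t)=\alpha_t(x)\xi(t)$ and $(e^{isH}\xi)(t)=\xi(t+s)$. Then $\pi$ is faithful and
$e^{isH}\pi(a)\xi=\pi(\alpha_s(a))e^{isH}\xi$. For $a\in D$ and $\xi\in\Dom H$ we differentiate at
$s=0$.

$3)\Rightarrow1)$. Put $\beta_t(a)=e^{itH}\pi(a)e^{-itH}$. For $a\in D$ and $\xi,\eta\in\Dom H$ we have
$\frac{d}{dt}\la\eta,\beta_t(a)\xi\ra=\la\eta,\beta_t(\delta(a))\xi\ra$. Hence for every real $h$
\begin{equation}
\label{eq:laplace}
\pi(a)=\int_0^\infty e^{-t}\beta_{ht}(a-h\delta(a))\,dt
\end{equation}
as a weak integral, and so $\|a\|\leq\|a-h\delta(a)\|$.
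\end{proof}

When the Liouville equation has unique solutions, no enlargement takes place. Only positive solutions
enter the following criterion.

\begin{corl}
Let $\delta:D\to A$ be a $*$-derivation of a unital $C^*$-algebra, with $1\in D$. Suppose that each
state of $A$ is the value at $t=0$ of exactly one scalar solution on $\R$. Then there is a unique flow
on $A$ whose generator extends $\delta$.
\end{corl}

\begin{proof}
If $a\in D$ is positive and $\varphi_0(a)=0$, then $t\mapsto\varphi_t(a)$ has a minimum at $0$, so
$\varphi_0(\delta(a))=0$. Thus $\delta$ is well-behaved by Lemma \ref{lem:min}. Let $(B,\alpha)$ be as
in Theorem \ref{thm:main}. For each state $\omega$ of $B$ the family $(\omega\circ\alpha_t|_A)$ is a
solution, so two states of $B$ which agree on $A$ agree on $\alpha_t(A)$. A hermitian functional on
$B$ which vanishes on $A$ is a multiple of the difference of two such states. The Hahn-Banach theorem
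therefore gives $\alpha_t(A)\subset A$ for all $t$. Uniqueness holds because the solutions determine
$\varphi\circ\alpha_t$ for every state $\varphi$.
\end{proof}

\section{Failure of extension for semigroups}

The proof of Theorem \ref{thm:super} solves the Liouville equation backwards from each time $s_k$,
even if we only want $\pi_t$ for $t\geq0$. It also uses the Leibniz rule, through
Lemma \ref{lem:schur}. We now show that both features are unavoidable. All semigroups in this section
are point-norm continuous. As in \eqref{eq:laplace}, any restriction of the generator of a contraction
semigroup is dissipative.

\begin{prop}
There is a dissipative $*$-derivation of a separable type I $C^*$-algebra $A$ which does not extend to
the generator of a semigroup of $*$-endomorphisms of any $C^*$-algebra $B\supset A$.
\end{prop}

\begin{proof}
Let $A=\kK+C_0[0,\infty)$ act on $L^2[0,\infty)$, where $\kK$ denotes the compact operators. Let $D$
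be the span of $C_c^1[0,\infty)$ and the operators $|\xi\ra\la\eta|$ with
$\xi,\eta\in C_c^1(0,\infty)$. If $V_t$ is the isometric shift to the right, then
$a\mapsto V_t^*aV_t$ is a contraction semigroup on $A$. Its generator restricts to the dissipative map
$\delta:D\to A$ given by
$$
\delta(f)=f',\qquad\delta(|\xi\ra\la\eta|)=|\xi'\ra\la\eta|+|\xi\ra\la\eta'|.
$$
The $*$-algebra $D$ preserves $C_c^1(0,\infty)$, and $\delta(a)\zeta=(a\zeta)'-a(\zeta')$ for $\zeta$ in
this space. So $\delta$ is a $*$-derivation.

Suppose that $\delta$ extends to the generator of a semigroup $(\alpha_t)$ of $*$-endomorphisms of
$B$. Fix $t>0$ and a nonzero $f\in C_c^1[0,\infty)$ supported in $[0,t)$. For $0\leq s\leq t$ the
functions $f_s=f(\cdot+t-s)$ satisfy $\frac{d}{ds}f_s=-\delta(f_s)$. So $\alpha_s(f_s)$ is constant,
and $\alpha_t(f)=f_0=0$. Hence $\alpha_t$ annihilates $f\kK\neq0$, and so annihilates the simple
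algebra $\kK$. As $t>0$ is arbitrary, this contradicts continuity at $t=0$.
\end{proof}

An operator $L$ is \emph{completely dissipative} if all its matrix amplifications satisfy
$\|a-hL_n(a)\|\geq\|a\|$ for $h>0$ and all $a$ in their domains.

\begin{prop}
There is a densely defined, $*$-preserving, completely dissipative operator $L$ on a separable unital
commutative $C^*$-algebra $A$, with $L(1)=0$, which does not extend to the generator of a semigroup of
completely positive contractions of any $C^*$-algebra $B\supset A$.
\end{prop}

\begin{proof}
Let $\mathbb{T}=\R/\mathbb{Z}$. We write functions on $\mathbb{T}\times\{\pm1\}$ as $f+g\sigma$, with
$f,g\in C(\mathbb{T})$ and $\sigma$ the second coordinate. For $n\geq8$ choose a continuous
$w_n\geq0$ on $\mathbb{T}$ with integral $1$ and support in $[-\frac1n,\frac1n]$. Then
$$
S^n_t(f+g\sigma)(x)=f(x+t)+\exp\Big(-\int_x^{x+t}w_n\Big)g(x+t)\sigma
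$$
defines a semigroup of unital completely positive maps. It preserves the $C^1$ functions, on which its
generator is $L^n(f+g\sigma)=f'+(g'-w_ng)\sigma$.

Let $A$ be the $C^*$-algebra of uniformly convergent sequences $(f_n+g_n\sigma)_{n\geq8}$ with
$g_n(0)\to0$. Let $D$ be the dense subspace of eventually constant sequences of $C^1$ functions for
which $\lim g_n$ vanishes near $0$. Then $L=(L^n)_n$ maps $D$ into $A$, and is completely dissipative
because each $L^n$ is.

Suppose that $L$ extends to the generator of a semigroup $(S_t)$ of completely positive contractions
of $B$. Let $p_n\in D$ be the unit of the $n$-th coordinate. For $z\in p_nD$ the function
$s\mapsto S_s(S^n_{t-s}z)$ has derivative zero, so $S_t=S^n_t$ on $p_nA$. In particular
$S_t(p_n)=p_n$, and so $p_n$ lies in the multiplicative domain of $S_t$.

Choose a real $g\in C^1(\mathbb{T})$ which vanishes near $0$ and equals $1$ on $[\frac18,\frac38]$.
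Let $y\in B$ be the image under $S_{1/4}$ of the constant sequence $g\sigma$. Then
$p_ny=yp_n=S^n_{1/4}(g\sigma)=k_n\sigma$, where $k_n(-\frac1n)=e^{-1}$ and $k_n(\frac1n)=1$. Thus
$p_ny^2=k_n^2$, and
$$
p_n\big(S_{2/n}(y^2)-y^2\big)=k_n(\cdot+\tfrac2n)^2-k_n^2.
$$
So $\|S_{2/n}(y^2)-y^2\|\geq1-e^{-2}$ for all $n$, contradicting continuity at $t=0$.
\end{proof}

\section{Trace-preserving derivations}

We now construct flows which preserve a given trace. We first find a completely positive substitute
for the resolvent of the derivation. A damped version of this map dilates to a trace-preserving
automorphism, and the flow is a limit of powers of such automorphisms.

By a tracial von Neumann algebra we mean one with a specified faithful normal tracial state, and
inclusions are unital and trace-preserving. A \emph{Markov map} on $(M,\tau)$ is a unital
trace-preserving completely positive map $R:M\to M$. It extends to a contraction of $L^2(M)$, whose
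adjoint $R^*$ is again a Markov map. Flows in this section are pointwise continuous for $\|\cdot\|_2$.

{\bf Throughout this section $D$ is a weakly dense unital $*$-subalgebra of a tracial von Neumann
algebra $(M,\tau)$, and $\delta:D\to L^2(M)$ is a $*$-preserving derivation.}

\subsection{Markov resolvents}

The next proof uses the truncation argument familiar from the theory of non-symmetric Dirichlet forms,
cf. \cite{GIS}.

\begin{lemma}
\label{lem:resolvent}
If $\tau\circ\delta=0$, then for each $h>0$ there is a Markov map $R$ with $R(a-h\delta(a))=a$ for all
$a\in D$.
\end{lemma}

\begin{proof}
Since $\la\delta(a),b\ra+\la a,\delta(b)\ra=\tau(\delta(a^*b))=0$, the operator $\delta$ is
skew-symmetric on $L^2(M)$. Let $S$ be its closure, and give $V=\Dom S$ the graph norm. For $\e>0$ the
bounded form
$$
Q(y,x)=\la y,x\ra-h\la y,Sx\ra+\e\la Sy,Sx\ra
$$
on $V$ satisfies $\operatorname{Re}Q(x,x)=\|x\|_2^2+\e\|Sx\|_2^2$. By the Lax-Milgram theorem, for each
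$\xi\in L^2(M)$ there is a unique $R_\e\xi\in V$ with $Q(y,R_\e\xi)=\la y,\xi\ra$ for all $y\in V$. The
map $R_\e$ is a contraction of $L^2(M)$, and it is $*$-preserving by uniqueness. From $S1=0$ and
skew-symmetry we get $R_\e1=1$ and $\tau\circ R_\e=\tau$.

To prove positivity, let $a=a^*\in D$ and let $F$ be a real polynomial. Write $F^{[1]}$ for the divided
difference $(F(s)-F(t))/(s-t)$, evaluated at the commuting operators of left and right multiplication
by $a$. Then
\begin{equation}
\label{eq:chain}
SF(a)=F^{[1]}\delta(a),\qquad\la F(a),\delta(a)\ra=0,
\end{equation}
the second because $\tau(F(a)\delta(a))=\tau(\delta(G(a)))$ when $G'=F$. By approximation in
$C^1[-\|a\|,\|a\|]$, we have $F(a)\in V$ and \eqref{eq:chain} for all real $F\in C^1(\R)$.

Now let $\xi\geq0$ and $x=R_\e\xi$, and choose self-adjoint $a_n\in D$ converging to $x$ in $V$. Choose
$F_n\in C^1(\R)$ vanishing on $[0,\infty)$, with $0\leq F_n'\leq1$ and $|F_n(t)-\min(t,0)|\leq1/n$.
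The elements $y_n=F_n(a_n)$ are negative, and bounded in $V$ by \eqref{eq:chain}. Since
$F_n^{[1]}\geq0$, Equation \eqref{eq:chain} also gives
$$
\|(a_n)_-\|_2^2-\tfrac1n\|a_n\|_2\leq\la y_n,a_n\ra\leq Q(y_n,a_n)=\la y_n,\xi\ra+Q(y_n,a_n-x).
$$
On the right, the first term is at most $0$ and the second tends to $0$. So $(a_n)_-\to0$ and
$x\geq0$. The same argument applies to matrices over $D$, and so $R_\e$ is completely positive. Being
positive and unital it preserves $M$, and is thus a Markov map.

For $a\in D$ put $z=R_\e(a-h\delta(a))-a$. Then $Q(z,z)=-\e\la Sz,\delta(a)\ra$, whence
$\|z\|_2^2\leq\frac{\e}{4}\|\delta(a)\|_2^2$. Any weak operator cluster point $R$ of $R_\e$, as
$\e\to0$, has the required properties.
\end{proof}

\subsection{Dilating a damped Markov map}

A Markov map $T$ is \emph{factorisable} if there are embeddings $j_0,j_1$ of $(M,\tau)$ in a tracial
von Neumann algebra $N$ with $\la j_0(x),j_1(y)\ra=\la x,Ty\ra$ for $x,y\in M$. In that case there is a
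trace-preserving automorphism $\theta$ of a tracial von Neumann algebra containing $M$ such that
\begin{equation}
\label{eq:dilation}
\la x,\theta^k(y)\ra=\la x,T^ky\ra,\qquad x,y\in M,\quad k\geq0,
\end{equation}
by \cite[Theorem 4.4]{HM}. One takes $\theta$ to be the shift on the free product of copies $N_k$ of
$N$, $k\in\mathbb{Z}$, in which $j_1(M)\subset N_k$ is amalgamated with $j_0(M)\subset N_{k+1}$.

Not every Markov map is factorisable, \cite{HM}, so we must modify $R$. Let $U_n$ be the orthonormal
polynomials of the semicircle law on $[-2,2]$, given by $U_n(2\cos u)=\sin((n+1)u)/\sin u$. In $L^2$ of
this law the sign function equals $\sum_{k\geq0}c_kU_{2k+1}$, where
$$
c_k=\frac4\pi\int_0^{\pi/2}\sin((2k+2)u)\sin u\,du
=(-1)^k\frac2\pi\Big(\frac1{2k+1}+\frac1{2k+3}\Big).
$$
In particular $\sum c_k^2=1$. We define $\gamma(s)=\sum_{k\geq0}c_k^2s^k$ for $s\in[0,1]$.

\begin{lemma}
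\label{lem:factor}
If $R$ is a Markov map, then $T=R\,\gamma(R^*R)$ is factorisable.
\end{lemma}

\begin{proof}
Give $P=M\oplus M$ the trace $\tau_P=\frac12(\tau\oplus\tau)$. Then $\eta(x\oplus y)=Ry\oplus R^*x$ is
a self-adjoint Markov map on $P$. We use Shlyakhtenko's $P$-valued semicircular element with covariance
$\eta$, \cite[Section 2]{Sh}. It acts on a graded Fock space whose degree zero part is $L^2(P)$, with
vacuum $\Omega=1\in L^2(P)$. The algebra $P$ acts preserving degrees, and there is an operator $\ell$
raising degrees by one with $\ell^*u\ell=\eta(u)$ for $u\in P$. Since $\eta$ is self-adjoint, the
vacuum state is a faithful normal trace $\tilde\tau$ on the von Neumann algebra $W$ generated by $P$
and $X=\ell+\ell^*$.

As $\eta(1)=1$, the operator $\ell$ is an isometry. The recursion $tU_n(t)=U_{n+1}(t)+U_{n-1}(t)$ then
gives $U_n(X)v\Omega=\ell^nv\Omega$ for $v\in P$. In particular $X$ has the semicircle law, so
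$w=\operatorname{sign}(X)$ is a self-adjoint unitary. By traciality the expansion of the sign function
gives $wv\Omega=\sum c_k\ell^{2k+1}v\Omega$, and therefore
\begin{equation}
\label{eq:wuw}
\tilde\tau(v^*wuw)=\la wv\Omega,uw\Omega\ra=\sum_{k\geq0}c_k^2\,\tau_P(v^*\eta^{2k+1}(u)),
\qquad u,v\in P.
\end{equation}
Let $e=1\oplus0$. From $\eta(e)=1-e$ we get $e\ell e=0=(1-e)\ell(1-e)$. So $X$ anticommutes with
$2e-1$, and hence $w(1-e)w=e$. Thus $j_0(x)=x\oplus0$ and $j_1(y)=w(0\oplus y)w$ embed $(M,\tau)$ in
$(eWe,2\tilde\tau)$. Since $\eta^{2k+1}(0\oplus y)=R(R^*R)^ky\oplus0$, Equation \eqref{eq:wuw} says
that $\la j_0(x),j_1(y)\ra=\la x,Ty\ra$.
\end{proof}

\subsection{Construction of the flow}

It remains to see that the damping disappears in the limit of small time steps. This is a statement
about contractions on Hilbert space, which we prove in the appendix.

\begin{thm}
\label{thm:tracial}
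The following are equivalent:\\
1) $\tau\circ\delta=0$;\\
2) there is a trace-preserving flow $\alpha$ on a tracial von Neumann algebra $\widetilde M\supset M$
such that
$$
\lim_{t\to0}\big\|t^{-1}(\alpha_t(a)-a)-\delta(a)\big\|_2=0\quad\text{for all }a\in D.
$$
\end{thm}

\begin{proof}
Clearly 2) implies 1). Assume 1) and let $0<h\leq1$. Take $R$ from Lemma \ref{lem:resolvent}. By
Lemma \ref{lem:factor} there is an automorphism $\theta_h$ of some $M_h\supset M$ satisfying
\eqref{eq:dilation} for $T=R\,\gamma(R^*R)$. For $a\in D$ the vector $y=a-h\delta(a)$ has $Ry=a$, and
$\|y\|_2^2-\|Ry\|_2^2=h^2\|\delta(a)\|_2^2$ by skew-symmetry. So Lemma \ref{lem:drift}, applied to the
unitary which $\theta_h$ induces on $L^2(M_h)$, gives
\begin{equation}
\label{eq:euler}
\Big\|\theta_h^n(a)-a-h\sum_{k=1}^n\theta_h^k(\delta(a))\Big\|_2\leq C_a(nh)^{1/2}h^{1/4},
\end{equation}
with $C_a$ independent of $n$ and $h$.

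Let $N\supset M$ be the tracial ultraproduct of the algebras $M_h$, $h=2^{-j}$, along a free
ultrafilter on the integers $j\geq0$. For a dyadic rational $t$ the number $t/h$ is eventually an
integer, and the automorphisms $\theta_h^{t/h}$ induce a trace-preserving automorphism $\alpha_t$ of
$N$. These satisfy the group law, and $\|\alpha_t(a)-a\|_2\leq|t|\,\|\delta(a)\|_2$ for $a\in D$ by
\eqref{eq:euler}.

Let $\widetilde M$ be the set of $x\in N$ with $\|\alpha_t(x)-x\|_2\to0$ as $t\to0$. It is an invariant
unital $*$-subalgebra, closed in $N$ for $\|\cdot\|_2$, and so a von Neumann algebra. It contains $D$,
and hence $M$. Its unit ball is complete for $\|\cdot\|_2$, so $\alpha$ extends by continuity to a flow
on $\widetilde M$.

To identify the derivative, let $a,b\in D$ and let $t>0$ be dyadic. For $1\leq k\leq t/h$, Equation
\eqref{eq:euler} for $b$ gives
$$
\|\theta_h^k(\delta(a))-\delta(a)\|_2\leq2\|\delta(a)-b\|_2+t\|\delta(b)\|_2+C_bt^{1/2}h^{1/4}.
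$$
We insert this in \eqref{eq:euler} for $a$, with $n=t/h$, and pass to the limit. This yields
$$
\|t^{-1}(\alpha_t(a)-a)-\delta(a)\|_2\leq2\|\delta(a)-b\|_2+t\|\delta(b)\|_2,
$$
and by continuity the same holds for all $t>0$. As $D$ is dense in $L^2(M)$, the left hand side tends
to $0$ as $t\downarrow0$. Applying $\alpha_{-t}$ gives the limit from the left.
\end{proof}

We can now describe the possible velocities of a generating tuple. For a noncommutative polynomial $P$
in $X_1,\dots,X_n$, the cyclic derivative $\mathcal{D}_jP$ is defined on monomials by
$\mathcal{D}_jP=\sum_{P=P_1X_jP_2}P_2P_1$. The necessity of the condition below was observed by
Voiculescu, \cite[Section 4]{V}.

\begin{corl}
Let $Y=(Y_1,\dots,Y_n)$ be self-adjoint generators of $M$, and let $K_1,\dots,K_n\in L^2(M)$ be
self-adjoint. There is a trace-preserving flow $\alpha$ on a tracial von Neumann algebra containing $M$
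with $\frac{d}{dt}\alpha_t(Y_j)|_{t=0}=K_j$ in $L^2$ for all $j$ if and only if
$$
\sum_{j=1}^n\tau\big(K_j\,(\mathcal{D}_jP)(Y)\big)=0\quad\text{for every polynomial }P.
$$
\end{corl}

\begin{proof}
Let $d$ be the linear map from polynomials to $L^2(M)$ with $dX_j=K_j$ and
$d(PQ)=(dP)Q(Y)+P(Y)\,dQ$. The displayed sum equals $\tau(dP)$. If the flow exists, this is the
derivative of the constant function $\tau(\alpha_t(P(Y)))$. Conversely, suppose that $\tau\circ d=0$.
If $P(Y)=0$, then $\tau((dP)Q(Y))=\tau(d(PQ))=0$ for all $Q$, and so $dP=0$. Hence $\delta(P(Y))=dP$ is
a well-defined $*$-preserving derivation, to which Theorem \ref{thm:tracial} applies.
\end{proof}

\appendix
\section{An estimate for unitary dilations}

The proof below splits an increment into forward and backward martingale differences, a device due to
Lyons and Zheng, \cite{LZ}. The function $\gamma$ is that of Section 4.

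\begin{lemma}
\label{lem:drift}
Let $R$ be a contraction on a Hilbert space $\cH$ and $T=R\,\gamma(R^*R)$. Let $U$ be a unitary on a
Hilbert space containing $\cH$, with $P_\cH U^k|_\cH=T^k$ for all $k\geq0$. There is a universal
constant $C$ such that for all $y\in\cH$ and $n\geq1$
$$
\Big\|\sum_{k=1}^nU^{k-1}(Uy-Ry)\Big\|^2\leq Cn\,\|y\|^{1/2}\big(\|y\|^2-\|Ry\|^2\big)^{3/4}.
$$
\end{lemma}

\begin{proof}
Put $Q=R^*R$, $G=\gamma(Q)$ and $\Delta=1-T^*T=1-G^2Q$. Define
$\kappa(s)=(1-\gamma(s))/(1-s\gamma(s)^2)$ for $0\leq s<1$ and $\kappa(1)=0$. Then $0\leq\kappa\leq1$,
and $z=\kappa(Q)y$ satisfies $\Delta z=(1-G)y$. The vectors $x=y-GQz$ and $x'=-Rz$ obey
$$
x-T^*x'=y,\qquad x'-Tx=-R(\Delta z+Gy)=-Ry.
$$
Hence $Uy-Ry=m+m'$, where $m=Ux-Tx$ and $m'=x'-UT^*x'$.

By the dilation property, $m$ is orthogonal to $U^{-j}\cH$ for $j\geq0$, and $m'$ is orthogonal to
$U^j\cH$ for $j\geq1$. Both vectors lie in $\cH+U\cH$, so each of $(U^km)_k$ and $(U^km')_k$ is an
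orthogonal sequence. Moreover $x$ and $z$ are obtained from $y$ by functions of $Q$ with values in
$[0,1]$, so
$$
\|m\|^2=\la x,\Delta x\ra\leq\la y,\Delta y\ra,\qquad
\|m'\|^2=\|x'\|^2-\|T^*x'\|^2=\la z,Q\Delta z\ra\leq\la y,\Delta y\ra.
$$
The left hand side in the statement is therefore at most $4n\la y,\Delta y\ra$.

For $s\in[0,1]$ we have $1-s^k\leq\min(1,k(1-s))\leq(k(1-s))^{3/4}$. Since
$\sum c_k^2k^{3/4}<\infty$, there is a constant $C'$ with
$$
1-s\gamma(s)^2\leq(1-s)+2(1-\gamma(s))\leq C'(1-s)^{3/4}.
$$
H\"older's inequality for the spectral measure of $Q$ now gives
$\la y,\Delta y\ra\leq C'\|y\|^{1/2}\la y,(1-Q)y\ra^{3/4}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the
space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BR} O. Bratteli, D. W. Robinson, \emph{Operator algebras and quantum statistical
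mechanics 1}, 2nd ed., Springer, 1987.

\bibitem{Dab} Y. Dabrowski, \emph{A non-commutative path space approach to stationary free stochastic
differential equations}, arXiv:1006.4351.

\bibitem{deL} R. deLaubenfels, \emph{Well-behaved derivations on $C[0,1]$}, Pacific J. Math.
{\bf 115} (1984), 73--80.

\bibitem{DM} M. A. Dritschel, S. A. McCullough, \emph{Boundary representations for families of
representations of operator algebras and spaces}, J. Operator Theory {\bf 53} (2005), 159--167.

\bibitem{GIS} D. Guido, T. Isola, S. Scarlatti, \emph{Non-symmetric Dirichlet forms on semifinite von
Neumann algebras}, J. Funct. Anal. {\bf 135} (1996), 50--75.

\bibitem{HM} U. Haagerup, M. Musat, \emph{Factorization and dilation problems for completely positive
maps on von Neumann algebras}, Comm. Math. Phys. {\bf 303} (2011), 555--594.

\bibitem{J1} P. E. T. Jorgensen, \emph{Extensions of unbounded $*$-derivations in UHF
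$C^*$-algebras}, J. Funct. Anal. {\bf 45} (1982), 341--356.

\bibitem{J2} P. E. T. Jorgensen, \emph{The existence problem for dynamics of dissipative systems in
quantum probability}, arXiv:math/0207084.

\bibitem{LZ} T. J. Lyons, W. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet
space and a tightness result}, Ast\'erisque {\bf 157--158} (1988), 249--271.

\bibitem{Paulsen} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge
University Press, 2002.

\bibitem{Sakai} S. Sakai, \emph{Operator algebras in dynamical systems}, Cambridge University Press,
1991.

\bibitem{Sh} D. Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. {\bf 166}
(1999), 1--47.

\bibitem{Sm} S. K. Smirnov, \emph{Decomposition of solenoidal vector charges into elementary solenoids,
and the structure of normal one-dimensional flows}, St. Petersburg Math. J. {\bf 5} (1994), 841--867.

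\bibitem{V} D. Voiculescu, \emph{Cyclomorphy}, Int. Math. Res. Not. (2002), no. 6, 299--332.

\end{thebibliography}

\end{document}
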